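\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\begin{abstract}
How can one give $n$ colors to the positive integers so that every set $\{a,2a,\dots,na\}$
contains them all? We give short proofs of the main results of Caicedo, Chartier and Pach on such
\emph{$n$-satisfactory} colorings.

Call a prime $p=kn+1$ a strong representative of order $n$ if $1^k,\dots,n^k$ are distinct modulo
$p$. That each $k>2$ allows only finitely many such primes was proved using the rational roots of
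Bernoulli polynomials. We use the pigeonhole principle once, and obtain $p<k^3$. That one strong
representative of order $n$ forces a positive density of them we deduce from the prime ideal
theorem, without Galois groups, and we find that all the colorings they represent occur with the
same density. The continuum many nonmultiplicative colorings of the $n$-smooth numbers for $n=6$
and $n=8$ are given by a single formula.
\end{abstract}

\keywords{Smooth numbers, satisfactory coloring, strong representative, pigeonhole principle}
\subjclass[2020]{Primary 11B75; Secondary 05B45, 11A15, 11R45.}
\title{Short proofs on coloring the $n$-smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Coloring by powers}

Write $[n]=\{1,\dots,n\}$. A coloring of $\Z^+$ with $n$ colors is \emph{$n$-satisfactory} if it
is injective on every set $a\cdot[n]$. Problem A.506 of K\"oMaL asks for such a coloring when
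$p=n+1$ is prime. The solution is to discard all factors $p$ and reduce modulo $p$. If instead
$p=kn+1$, the same recipe followed by taking $k^{\mathrm{th}}$ powers again uses $n$ colors, and
it works exactly for the following primes.

\begin{definition}
A prime $p=kn+1$ is a \emph{strong representative of order $n$} if no two of $1^k,\dots,n^k$ are
congruent modulo $p$.
\end{definition}

For $k=1,2$ this always holds. To see what changes afterwards, take $k=3$ and $p=67$, so that
$n=22$. The cube roots of unity are $1,29,37$. Their doubles are congruent to
 $$ 2,\quad -9,\quad 7, $$
which all lie in $[-n,n]$. Among three nonzero integers, two must have the same sign. Here this
produces the coincidence $2^3\equiv7^3\pmod{67}$. We will see that the same thing happens
whenever $k>2$ and $p>k^3$.

\subsection{The general question}

Pach, and later P\'alv\"olgyi\footnote{See \url{https://mathoverflow.net/q/26358/}}, asked
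whether $n$-satisfactory colorings exist for all $n$. Wang and Wang \cite{WW} have recently shown
that there are none for $n=205$ or $n=211$. The theory of the colorings that do exist was
developed by Caicedo, Chartier and Pach \cite{CCP}, whose terminology we use.

The \emph{core} $K_n$ is the multiplicative monoid of positive integers with no prime factor above
$n$, and $\hat K_n$ is the group of rationals it generates. Satisfactory colorings of $K_n$ and
$\hat K_n$ are defined as for $\Z^+$, with $a$ ranging over the set being colored. We identify
colorings that have the same color classes. A satisfactory coloring of $K_n$ is
\emph{multiplicative} if it is a homomorphism onto an abelian group of order $n$.

The theorem below consists of the results announced in the abstract of \cite{CCP}, together with
the finiteness theorem of \cite[\S\,3.2]{CCP}. We regard it as the main theorem of that paper.

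\begin{theorem}\label{thm:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item
There is an $n$-satisfactory coloring whenever some bijection $h$ from $[n]$ to an abelian group
satisfies $h(ab)=h(a)+h(b)$ for $ab\le n$. Such an $h$ exists if $n+1$ or $2n+1$ is prime, if $n$
has a strong representative, and if $n=p^2-p$ with $p$ prime.
\item
For each $k>2$, only finitely many primes $km+1$ are strong representatives of order $m$.
\item
The set of strong representatives of order $n$ is either empty or of positive natural density in
the primes.
\item
For $n=6$ and $n=8$, the core has $\mathfrak c=|\mathbb R|$ nonmultiplicative $n$-satisfactory
colorings.
\item
Each of $\Z^+$ and $K_n$ has an $n$-satisfactory coloring precisely when $[n]$ tiles $\hat K_n$.
The multiplicative colorings of $K_n$ are the satisfactory ones that are translation invariant.
\item
For $n=1,\dots,8$, the core has respectively $1,1,1,1,2,5,6,14$ multiplicative colorings, listed
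in propositions \ref{prop:five} and \ref{prop:eight}. For $n\le5$ it has no other satisfactory
colorings.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) See theorem \ref{thm:existence}.

(2) See theorem \ref{thm:finite}, which gives an explicit bound.

(3) See theorem \ref{thm:density}, which gives the density.

(4) See theorem \ref{thm:continuum}.

(5) See propositions \ref{prop:tiling} and \ref{prop:invariant}.

(6) See propositions \ref{prop:five} and \ref{prop:eight}.
\end{proof}

The summary in \cite[\S\,1.5]{CCP} includes two further results of other authors. One is the
computer search of Forcade and Pollington \cite{FP}, by which (1) applies to every $n<195$. The
other is Elkies's asymptotic count of coincidences among $1^k,\dots,n^k$. We neither use nor
reprove these.

\subsection{Earlier proofs}

Our main simplifications concern (2), (3) and (4).

The proof of (2) in \cite{CCP} is due to Grinberg and Harcos. It expresses a vanishing power sum
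through a Bernoulli polynomial, and then appeals to Inkeri's determination of the rational roots
of these polynomials \cite{Inkeri}. Elkies's count of lattice points \cite[\S\,3.5]{CCP} gives a
second proof. From the latter we take the idea of looking at the $k^{\mathrm{th}}$ roots of
unity. Handling three of them at once lets us replace the count with the box argument of Dirichlet
and Thue.

Item (3) is proved in \cite[\S\,3.4]{CCP} by translating it into a condition on a Galois group and
applying the density theorems of Frobenius and Chebotar\"ev. Infinitude also follows from a theorem
of Mills \cite{Mills}. Blackburn and McKee \cite[\S\,8]{BM} computed the density of the strong
representatives congruent to $1$ modulo $2n$, which covers the case of odd $n$. We only count
primes that split completely, and we use the given representative only to show that one binomial
is irreducible. The inclusion--exclusion involved is classical: it lies behind Frobenius's theorem
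and is familiar from Artin's primitive root problem, see \cite{Hooley}.

Item (4) is proved in \cite[\S\S\,5.2, 5.3]{CCP} by two recursive constructions of tilings, in
dimensions three and four, in which strips are shifted independently. Our formula is a closed form
of that idea, and needs no tilings or recursion. It is remarked in \cite{CCP} that the recursion
can be phrased algebraically, and that Mitchell has a direct combinatorial proof for $n=6$. We have
not seen his argument.

The criterion in (1) is standard, see \cite{GS,FP}, and its proof was short already. For (1), (5)
and the case $n\le5$ of (6) we only condense the arguments of \cite{CCP}; for tilings, see also
\cite{Bosek}. For $6\le n\le8$ we replace their multiplication tables with a choice of two group
elements.

\subsection{Organization of this paper}

Section \ref{sec:core} deals with the core, tilings, and $n\le5$. Strong representatives are the
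subject of section \ref{sec:strong}, multiplicative colorings of section \ref{sec:mult}, and
nonmultiplicative ones of section \ref{sec:nonmult}. Apart from lemma \ref{lem:hom}, the proofs
are independent of each other. The only outside results we need, beyond elementary algebra, are in
fact \ref{fact:split}. Section \ref{sec:questions} has two questions.

\section{The core}\label{sec:core}

\subsection{Reduction to $K_n$}\label{subs:reduction}

The sets $b\cdot K_n$ with $\gcd(b,n!)=1$ partition $\Z^+$, and each set $a\cdot[n]$ lies inside
one of them. To color $\Z^+$ satisfactorily is therefore to color each of these copies of $K_n$
satisfactorily, the choices being independent. So we may work in the core.

\begin{lemma}\label{lem:hom}
A homomorphism $h$ from $K_n$ to an abelian group of order $n$ is $n$-satisfactory if and only if
it is injective on $[n]$. Only finitely many colorings of $K_n$ are multiplicative.
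\end{lemma}

\begin{proof}
The first claim holds because $h(ia)-h(ja)=h(i)-h(j)$. For the second, there are finitely many
groups of order $n$, and $h$ is determined by its values at the primes in $[n]$.
\end{proof}

\subsection{Tilings}

Say that $[n]$ \emph{tiles} $X\subseteq\hat K_n$ if $X$ is the disjoint union of the sets
$b\cdot[n]$, $b\in B$, for some $B\subseteq\hat K_n$. Passing to prime exponents turns $\hat K_n$
into $\Z^{\pi(n)}$, the core into the nonnegative orthant, and this notion into tiling by
translates.

\begin{proposition}\label{prop:tiling}
The following are equivalent.
\begin{enumerate}
\item[(i)] $K_n$ (equivalently, $\Z^+$) has an $n$-satisfactory coloring.
\item[(ii)] $\hat K_n$ has an $n$-satisfactory coloring.
\item[(iii)] $[n]$ tiles $\hat K_n$.
\item[(iv)] $[n]$ tiles a superset of $K_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be as in (i). For each $x\in\hat K_n$, the color $c(n!^Nx)$ is defined for large $N$.
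Along a diagonal subsequence it is eventually constant for every $x$, and the limit satisfies (ii).

Given (ii), let $B$ be a color class and $x\in\hat K_n$. The numbers $x/1,\dots,x/n$ have different
colors, since $x/i$ and $x/j$ both lie in $\frac x{ij}\cdot[n]$. So exactly one of them is in $B$.
This is (iii), which implies (iv).

Given (iv), assign to $sb$ the color $s$, for $s\in[n]$ and $b\in B$. If $ia=sb$ and $ja=sb'$ with
$i,j\in[n]$, then $jb=ib'$, so $i=j$. This gives (i).
\end{proof}

\subsection{At most five colors}

\begin{proposition}\label{prop:five}
For $n=2,3,4$, the only satisfactory coloring of $K_n$ sends $2^\alpha3^\beta$ to
$\alpha+(n-1)\beta\bmod n$. For $n=5$ there are two, sending $2^\alpha3^\beta5^\gamma$ to
$\alpha+4\beta+3\gamma$ and to $\alpha+3\beta+4\gamma$ modulo $5$.
\end{proposition}

\begin{proof}
These maps are satisfactory by lemma \ref{lem:hom}. As they have $n$ classes, it suffices to show
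that any satisfactory $c$ is a function of one of them. We use repeatedly that two members of $K_n$
whose ratio is $i/j$, with $i\ne j$ in $[n]$, differ in color.

For $n=2$, clearly $c(4a)=c(a)$. For $n=3,4$, the only color left for $6a$ is $c(a)$. Comparing
$a\cdot[n]$ with $2a\cdot[n]$ now gives $c(3a)=c(2^{n-1}a)$, and so $c(2^na)=c(6a)=c(a)$.

For $n=5$, fix $a$ and write $\overline m$ for the $i\in[5]$ with $c(ma)=c(ia)$. The triple
$(\overline6,\overline8,\overline{10})$ is a permutation of $(1,3,5)$ with $\overline6\ne3$ and
$\overline{10}\ne5$. It is not $(5,1,3)$, which would force $\overline{12}=\overline{20}=2$. So it
is $(1,5,3)$, in which case we call $a$ \emph{good}, or $(5,3,1)$. Exchanging the primes $3$ and
$5$ if necessary, assume that $1$ is good. For good $a$ we find in turn $\overline{12}=2$,
$\overline{15}=4$ and $\overline{30}=5$. Thus
 $$ c(6\cdot2a)=c(2a),\qquad c(10\cdot3a)\ne c(3a),\qquad c(6\cdot5a)=c(5a), $$
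and $2a,3a,5a$ are good. Hence all $a$ are good, which gives $c(5a)=c(8a)$, then
$c(3a)=c(10a)=c(16a)$, and then $c(32a)=c(6a)=c(a)$.
\end{proof}

\section{Strong representatives}\label{sec:strong}

\subsection{Finiteness for fixed $k$}

\begin{theorem}\label{thm:finite}
If $k>2$ and $p=kn+1$ is a strong representative of order $n$, then $p<k^3$.
\end{theorem}

\begin{proof}
Suppose that $p>k^3$. Since $k\mid p-1$, there are three distinct $k^{\mathrm{th}}$ roots of unity
$u_1,u_2,u_3$ in $\F_p$. Cut $\F_p$ into the $k$ blocks
 $$ \{0,\dots,n\},\quad\{n+1,\dots,2n\},\quad\dots,\quad\{(k-1)n+1,\dots,kn\}. $$
By the pigeonhole principle, there are $x\ne y$ in $\F_p$ such that $u_ix$ and $u_iy$ share a block
for each $i=1,2,3$. Then $u_i(x-y)$ is represented by an integer $a_i$ with $0<|a_i|\le n$. The
$a_i$ are distinct, and they have the same $k^{\mathrm{th}}$ power modulo $p$. Two of them have the
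same sign. Their absolute values are distinct members of $[n]$ with congruent $k^{\mathrm{th}}$
powers, a contradiction.
\end{proof}

\begin{remark}\label{rmk:even}
The two cases treated separately in \cite[\S\,3.2]{CCP} come out as well. For $k=3$ the only
candidates are $7$, $13$ and $19$, and they fail because they divide $2^3-1$, $3^3-1$ and
$3^3-2^3$, respectively. For even $k>2$ signs do not matter, so two roots $u_1\ne\pm u_2$ suffice,
and the same proof gives $p<k^2$. In \cite{CCP} this bound is obtained for $4\mid k$, from the
two-square theorem.
\end{remark}

\subsection{Density for fixed $n$}

We use the following classical facts.

\begin{fact}\label{fact:split}
Let the number field $F$ be the splitting field of a family of monic polynomials over $\Q$.
\begin{enumerate}
\item[(a)]
Suppose that each of the polynomials has $p$-integral coefficients and no repeated roots modulo
$p$. Then $p$ splits completely in $F$, that is, $F$ embeds in $\Q_p$, if and only if they all
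split into linear factors modulo $p$.
\item[(b)]
The primes that split completely in $F$ have natural density $1/[F:\Q]$.
\end{enumerate}
\end{fact}

Here (a) is Hensel's lemma. Item (b) restates Landau's prime ideal theorem \cite{Landau}, that $F$
has $(1+o(1))\,x/\log x$ prime ideals of norm at most $x$. Indeed, all but $O(\sqrt x)$ of these
lie over completely split primes, $[F:\Q]$ over each.

For a prime $p\equiv1\pmod n$, define the homomorphism
 $$ \chi_p\colon\hat K_n\to\F_p^*,\qquad\chi_p(a)=a^{(p-1)/n}. $$
Its values are $n^{\mathrm{th}}$ roots of unity, so $p$ is a strong representative precisely when
$\chi_p$ maps $[n]$ bijectively onto these roots. We then say that $p$ \emph{represents} the
multiplicative coloring $\chi_p\upharpoonright K_n$. Note that $\chi_p$ and $\chi_q$ induce the
same partition of $K_n$ if and only if they have the same kernel. Let $L_n$ be the splitting field
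of the polynomials $x^n-a$, $a\in[n]$.

\begin{theorem}\label{thm:density}
If a coloring of $K_n$ is represented by some prime, then the primes that represent it have natural
density $\phi(n)/[L_n:\Q]$. Hence the strong representatives of order $n$ have natural density
$s_n\phi(n)/[L_n:\Q]$, where $s_n$ is the number of such colorings.
\end{theorem}

\begin{proof}
Let $q$ represent the coloring, put $\Lambda=\ker\chi_q$, and choose $g\in[n]$ with $\chi_q(g)$ of
order $n$. Thus $\hat K_n/\Lambda$ is cyclic of order $n$, generated by $g$. Let $F\subseteq L_n$
be the splitting field of the polynomials $x^n-a$, $a\in\Lambda$; these include $x^n-1$. For
$d\mid n$ put $F_d=F(\sqrt[d]g)$, so that $F_n=L_n$.

We claim that $[F_d:F]=d$. A root $\theta$ of $x^n-g$ over $\F_q$ satisfies
$\theta^q=\chi_q(g)\theta$, so it has $n$ conjugates. Hence $x^n-g$ is irreducible over $\F_q$, and
so over $\Q_q$, and so over $F$, which embeds in $\Q_q$ by (a). The same holds for $x^d-g$, as one
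sees by substituting $x^{n/d}$ for $x$.

By (a), a prime $p>n$ splits completely in $F$ if and only if $p\equiv1\pmod n$ and
$\Lambda\subseteq\ker\chi_p$. For such $p$, write the order of $\chi_p(g)$ as $n/e$. Then $p$
splits completely in $F_d$ if and only if $\chi_p(g)^{n/d}=1$, that is, $d\mid e$. Also, $p$
represents our coloring if and only if $\ker\chi_p=\Lambda$, that is, $e=1$. Since
$\sum_{d\mid e}\mu(d)$ is $1$ for $e=1$ and $0$ otherwise, (b) shows that the required density is
 $$ \sum_{d\mid n}\frac{\mu(d)}{[F_d:\Q]}=\frac1{[F:\Q]}\sum_{d\mid n}\frac{\mu(d)}d
    =\frac{\phi(n)}{n\,[F:\Q]}=\frac{\phi(n)}{[L_n:\Q]}. $$
The second assertion follows because $s_n$ is finite, by lemma \ref{lem:hom}.
\end{proof}

\begin{remark}
It is asked in \cite[\S\S\,3.4, 6]{CCP} whether the density depends on the coloring. Among the
colorings that are represented at all, it does not. For $n=3,5,7$, that paper gives $s_n=1,2,6$ and
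$[L_n:\Q]=18,500,14406$. The resulting densities $1/9$, $2/125$ and $6/2401$ agree with its
numerical data.
\end{remark}

\section{Multiplicative colorings}\label{sec:mult}

\subsection{Existence}

\begin{theorem}\label{thm:existence}
A bijection $h$ from $[n]$ to an abelian group, with $h(ab)=h(a)+h(b)$ for $ab\le n$, extends to a
multiplicative coloring of $K_n$. There is such a bijection in each of the cases listed in theorem
\ref{thm:main}\,(1).
\end{theorem}

\begin{proof}
Take the homomorphism on $K_n$ that agrees with $h$ at the primes. By induction on the number of
prime factors it agrees with $h$ on $[n]$, so lemma \ref{lem:hom} applies.

If $p$ is a strong representative, take $h=\chi_p\upharpoonright[n]$. A prime $n+1$ is clearly a
strong representative. So is a prime $2n+1$, as it cannot divide $(j-i)(j+i)$ for $i<j$ in $[n]$.

For $n=p^2-p$, use the homomorphism to $(\Z/p^2\Z)^*$ given by $p^em\mapsto(-1)^em$, where
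$p\nmid m$. It fixes the units in $[n]$, and sends $p,2p,\dots,(p-1)p$ to the remaining units
$-1,-2,\dots,-(p-1)$.
\end{proof}

By \S\,\ref{subs:reduction}, these colorings extend to $\Z^+$.

\subsection{Translation invariance}

A coloring $c$ of $K_n$ is \emph{translation invariant} if, for all $a,b,k\in K_n$, the conditions
$c(a)=c(b)$ and $c(ka)=c(kb)$ are equivalent.

\begin{proposition}\label{prop:invariant}
For satisfactory colorings of $K_n$, translation invariance and multiplicativity are equivalent.
\end{proposition}

\begin{proof}
Invariance says exactly that the operation $c(a)+c(b)=c(ab)$ on the colors is well defined and
cancellative. A finite commutative monoid is cancellative if and only if it is a group.
\end{proof}

\subsection{Six, seven and eight colors}

Two homomorphisms $h$ from $K_n$ onto groups give the same coloring precisely when they differ by an
isomorphism of the groups. Put $x=h(2)$ and $y=h(3)$.

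\begin{proposition}\label{prop:eight}
For $n=6,7,8$, each multiplicative coloring of $K_n$ is obtained exactly once by choosing a group
and a pair $(x,y)$ from the table, and matching the primes in $\{5,7\}\cap[n]$ with the elements of
the group not taken by the other members of $[n]$.
 $$ \begin{array}{c|c|c|c}
 n&\text{group}&(x,y)&\text{colorings}\\ \hline
 6&\Z/6\Z&(1,3),\ (1,4),\ (2,1),\ (2,3),\ (2,5)&5\\
 7&\Z/7\Z&(1,3),\ (1,4),\ (1,5)&6\\
 8&\Z/8\Z&(1,4),\ (1,5),\ (1,6)&6\\
 8&\langle x,y: 4x=0,\ 2y=jx\rangle,\ 0\le j\le3&\text{the generators}&8
 \end{array} $$
\end{proposition}

\begin{proof}
Neither $5$ nor $7$ has a proper multiple in $[n]$. By lemma \ref{lem:hom}, the only condition on
$x,y$ is therefore that $0,x,2x,y,x+y$, and also $3x$ if $n=8$, be distinct. If $x$ generates the
group, normalize it to $1\in\Z/n\Z$; then $y,y+1$ is any pair of consecutive unused residues.
Otherwise $n$ is $6$ or $8$, the listed multiples of $x$ form a subgroup of index $2$, and $y$ is
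any element outside it. For $n=6$, normalize $x$ to $2$. For $n=8$, the group together with $x$ and
$y$ is determined by the element $2y$ of $\langle x\rangle$, and each of the four presentations
defines an abelian group of order $8$.
\end{proof}

\section{Nonmultiplicative colorings}\label{sec:nonmult}

\begin{theorem}\label{thm:continuum}
For $n=6$ and $n=8$, there are $\mathfrak c$ nonmultiplicative $n$-satisfactory colorings of $K_n$.
\end{theorem}

\begin{proof}
Let $r=n/2$. For $m=2^\alpha3^\beta5^\gamma7^\delta\in K_n$ (so $\delta=0$ if $n=6$), put
 $$ \ell(m)=\beta+\gamma+\delta\in\Z,\qquad u(m)=\alpha+2\gamma+3\delta\in\Z/r\Z. $$
Both maps are homomorphisms. On $[n]$, the map $\ell$ is $0$ at $1,2,4,8$ and $1$ at $3,6,5,7$,
where the last entry of each list is omitted if $n=6$. Along either list, $u$ takes the values
$0,1,\dots,r-1$. For an arbitrary function $f\colon\Z\to\Z/r\Z$, define
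\begin{equation}\label{eq:twist}
 c_f(m)=\bigl(\ell(m)\bmod2,\ u(m)+f(\ell(m))\bigr)\in\Z/2\Z\times\Z/r\Z.
\end{equation}
Suppose that $c_f(ia)=c_f(ja)$ with $i,j\in[n]$. The first coordinate gives $\ell(i)=\ell(j)$. The
terms involving $f$ then cancel in the second, so $u(i)=u(j)$, and $i=j$. Thus $c_f$ is
satisfactory.

The second coordinate of $c_f(3^\beta)$ is $f(\beta)$, so we have $\mathfrak c$ distinct maps, the
most a countable domain allows. Each coloring comes from at most $n!$ of them, and only finitely
many colorings are multiplicative, by lemma \ref{lem:hom}.
\end{proof}

\begin{remark}
Formula (\ref{eq:twist}) colors all of $\hat K_n$ satisfactorily, by the same proof. It is asked in
\cite[\S\S\,2.3, 6]{CCP} whether, for a color class $B$ of a satisfactory coloring of $\hat K_n$,
the color classes must be the sets $i\cdot B$, $i\in[n]$. They need not be. Let $f(1)=1$ and let
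$f$ vanish elsewhere. Then $1$ and $9$ have the same color, but $3$ and $27$ do not.
\end{remark}

\section{Open questions}\label{sec:questions}

Theorem \ref{thm:finite} and remark \ref{rmk:even} leave a gap between odd and even exponents.

\begin{question}
Is $p=O(k^2)$ for the strong representatives $p=kn+1$ with $k>2$ odd?
\end{question}

The proof of theorem \ref{thm:continuum} depends on a convenient way of splitting $[n]$ in half.

\begin{question}
Are there infinitely many $n$ for which $K_n$ has $\mathfrak c$ satisfactory colorings?
\end{question}

\end{document}
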